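\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\La}{\Lambda}

\title{A Ferrand--Obata Theorem for Generic Rank Two Distributions in Dimension Five}
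\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a real analytic generic rank two distribution on a closed
connected five--manifold is flat as soon as the identity component of its
automorphism group is non--compact. This is the analogue, for Cartan's
geometry of type $G_2$, of the theorems of Obata and Ferrand in conformal
geometry and of Schoen in CR geometry. In the non--flat case, the identity
component therefore acts by isometries of a metric in Nurowski's conformal
class. If the fundamental group is finite, then non--compactness of the full
automorphism group forces the universal covering to be the homogeneous model
$S^2\times S^3$.
\end{abstract}

\section{Introduction}\label{1}

E.~Cartan showed in \cite{Cartan} that a generic rank two distribution $\cH$
on a five--manifold $M$ is a geometry of finite type, modelled on a quotient
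$G/P$ of the split real group of type $G_2$. Its basic invariant is a quartic
form $C$ on $\cH$, which vanishes exactly if $\cH$ is \emph{flat},
i.e.~locally isomorphic to the model. P.~Nurowski found that $\cH$ determines
a conformal structure of signature $(2,3)$, see \cite{Nurowski}. In
\cite{CSa}, A.~\v Cap and K.~Sagerschnig described the metrics $g_\al$ in
this class in terms of generalized contact forms $\al$. These are the scales
of the geometry, and they correspond to the pseudo--Hermitian structures of CR
geometry.

A central global question for any such geometry is whether a scale can be
chosen compatibly with the automorphisms. For closed Riemannian conformal
manifolds this was the Lichnerowicz conjecture, settled by M.~Obata and
J.~Ferrand in \cite{Obata,Ferrand}: the automorphism group is compact, except
in the case of the round sphere. After work of S.~Webster and J.~Lee
\cite{Webster,Lee}, R.~Schoen proved the analogue for strictly pseudoconvex CR
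manifolds in \cite{Schoen}. C.~Frances extended this to all parabolic
geometries of real rank one in \cite{Fr1}. For the formulation of the problem
for general parabolic geometries, see \cite{Alt}.

In higher rank the answer is often negative. There are non--flat closed
counterexamples in conformal geometry of signature $(p,q)$ with $p,q\geq2$,
see \cite{Fr3}, so no general theorem applies to Nurowski's conformal
structures. More generally, counterexamples exist for all simple models of
real rank at least three which admit curvature, see \cite{Erickson,Aldape}.
Real rank two is thus the critical case, and its best known instance is the
Lorentzian Lichnerowicz conjecture. The published results closest to ours
concern that conjecture. Frances and K.~Melnick proved it for the identity
component of the conformal group of a real analytic three--manifold in
\cite{FM}, and Melnick and V.~Pecastaing treated simply connected analytic
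manifolds in \cite{MP}. For generic rank two distributions, local symmetries
have been studied in detail, see \cite{The} and the references there, but we
know of no published global theorem of this kind.

In this article we answer the question for connected groups of automorphisms
of analytic distributions. We prove in Theorem \ref{main}:

\medskip
\noindent\emph{Let $\cH$ be a real analytic generic rank two distribution on
a closed connected five--manifold $M$. If $\cH$ is not flat, then the identity
component of $\Aut(M,\cH)$ is compact.}
\medskip

There is no assumption on the topology of $M$, on homogeneity, or on fixed
points. Moreover, compactness is stronger than the existence of an invariant
scale, and the corresponding statement fails in Lorentzian conformal geometry.
The examples in \ref{4.4} show that one can neither replace the identity
component by the full group, nor strengthen flatness to a global statement.
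Both become possible if $\pi_1(M)$ is finite. For distributions which are only
smooth, we obtain just a partial result.

Section \ref{2} studies flows of automorphisms. Here we use holonomy sequences
and their propagation along exponential curves, as developed in
\cite{Fr1,Fr2,CM}, and M.~Gromov's principle that recurrence produces
isotropy, see \cite{Gromov,FM}. In section \ref{3} we show that an unbounded
flow has to point towards a triple root of $C$. This gives a finite invariant
measure. In section \ref{4}, recurrence and the Weyl structures of \cite{CSa}
are used to construct a second closed five--manifold with an exact volume
form, which is a contradiction.

\section{Flows of automorphisms}\label{2}

We first split the points of $M$ into recurrent and dissipative ones, and show
how either behavior restricts the curvature. Then we prove two extension
results. Throughout, $M$ is closed and connected, and $M$ and $\cH$ are real
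analytic.

\subsection{The canonical Cartan connection}\label{2.1}

Put $T^{-2}M=[\cH,\cH]$. Genericity means that the Lie bracket induces
isomorphisms $\La^2\cH\cong T^{-2}M/\cH$ and
$\cH\otimes\La^2\cH\cong TM/T^{-2}M$. In particular,
$\La^5TM\cong(\La^2\cH)^5$.

Let $G$ be the automorphism group of the split octonions, with the grading
$\fg=\fg_{-3}\oplus\dots\oplus\fg_3=\fg_-\oplus\fg_0\oplus\fp_+$ and the
parabolic subgroup $P=G_0\ltimes P_+$, where $G_0\cong GL(\fg_{-1})$. Let
$(\pi:\cG\to M,\om)$ be the canonical Cartan geometry and $\kappa$ its
curvature function. We call the points of $\cG$ frames, and use the following
standard facts, see \cite{CSl,The}.
\begin{itemize}
\item The geometry is torsion free, i.e.~$\kappa(\xi,\eta)\in\fp$. The
harmonic part of $\kappa$ is the Cartan quartic $C\in\Gamma(S^4\cH^*)$.
\item $\Aut(M,\cH)$ is a Lie group, which acts freely and properly on $\cG$
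and preserves $\om$.
\item The Cartan geometry and all infinitesimal automorphisms are analytic.
\end{itemize}

Let $A\subset G_0$ be the group of positive diagonal matrices, $\fa$ its Lie
algebra, and $a,b\in\fa^*$ the weights of $\fg_{-1}$. The roots are
\[
\fg_{-1}:\ a,\ b\qquad \fg_{-2}:\ a+b\qquad \fg_{-3}:\ 2a+b,\ a+2b\qquad
\fg_0:\ \pm(a-b),
\]
and the negatives of the first five, which occur in $\fp_+$. We write weights
as $ma+nb$. Fix root vectors $e_r$ and write $\om=\om^0+\sum\om^re_r$, where
$\om^0$ has values in $\fa$. \emph{An asterisk always denotes a nonzero
constant whose value is irrelevant.} Thus $[e_r,e_{r'}]=*e_{r+r'}$ whenever
$r+r'$ is a root.

We let $\xi\in\fg$ act on functions on $\cG$ as the vector field
$\om^{-1}(\xi)$, and denote its time one flow by $\exp(u,\xi)$. For
$\xi\in\fp$ we have $\xi\eta f-\eta\xi f=[\xi,\eta]f$. A function has
\emph{weight} $\mu$ if $f(u\cdot\exp H)=e^{\mu(H)}f(u)$ for $H\in\fa$, and
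then $e_rf$ has weight $\mu+r$. The \emph{jets} of an equivariant function are
the derivatives $e_{r_1}\cdots e_{r_l}f$, $l\geq0$, of its weight components
$f$. The components of $C$ are $c_j=C(e_a^{4-j},e_b^j)$. They have weight
$(4-j)a+jb$, are killed by $\fp_+$, and satisfy $e_{b-a}c_j=*c_{j+1}$ for
$j<4$.

\subsection{Infinitesimal automorphisms}\label{2.2}

Let $X$ be an infinitesimal automorphism and $\ph^t$ its flow. We use the same
symbols for the lifts to $\cG$, and call $X$ \emph{unbounded} if $\ph^t$ is a
proper action of $\R$ on $\cG$. A non--compact connected Lie group contains a
closed subgroup isomorphic to $\R$. Hence we have to show that unbounded
fields exist only in the flat case. From now on $X$ is unbounded, and
``invariant'' means invariant under $\ph^t$. We may pass to finite coverings
of $M$ at any time.

Write $s=\om(X)=s_0+\sum s_re_r$, so $s_r$ has weight $-r$. The equation
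$\mathcal L_X\om=0$ reads
\begin{equation}\label{ds}
\xi s=[s,\xi]-\kappa(s,\xi),
\end{equation}
and the last term has no component in $\fg_-$. The class of $X$ in
$TM/T^{-2}M\cong\cH^*\otimes(\La^2\cH)^2$ is a weighted linear form $\ell_X$
on $\cH$, with $\ell_X(e_a)=*s_{a+2b}$ and $\ell_X(e_b)=*s_{2a+b}$. From
\eqref{ds} we get
\begin{equation}\label{twistor}
e_bs_{2a+b}=0,\qquad e_bs_{a+2b}=*s_{a+b},\qquad e_bs_{a+b}=*s_a.
\end{equation}

\begin{lem}\label{coprime}
The section $\ell_X$ does not vanish on any open set. In each point, the germs
of its two coefficients are coprime.
\end{lem}
\begin{proof}
If $\ell_X$ vanishes on an open set, then so does $X$ by \eqref{twistor}, and
hence $X=0$. Next, suppose that in a local complexification
$\ell_X=f^j\ell$, where $j\geq1$ and $f$ is irreducible and does not divide
$\ell$. The first equation of \eqref{twistor} gives $df(v)\ell(v)=0$ for all
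$v\in\cH$ along $\{f=0\}$. So $\cH$ is tangent to this hypersurface, which is
impossible for a bracket generating distribution.
\end{proof}

\subsection{Recurrent points}\label{2.3}

Fix a smooth positive density on $M$, and let $J_k$ be the Jacobian of $\ph^k$
for $k\in\mathbb Z$. We call $x$ \emph{recurrent} if it is a limit point of
$\ph^k(x)$ for $k\to\infty$, and \emph{dissipative} if $J_k(x)\to0$ for
$k\to\pm\infty$. For $q\in P$ let $\chi(q)$ be the absolute value of the
determinant of $\Ad(q)$ on $\fg/\fp$, so $\chi(\exp H)=e^{5(a+b)(H)}$. If
$\ph^k(u)=v\cdot q$ with $u$ and $v$ in a fixed compact set, then
$J_k(\pi(u))$ and $\chi(q)$ agree up to a bounded factor.

\begin{lem}\label{rec}
(i) Almost every point is recurrent or dissipative.

(ii) If $x=\pi(u)$ is recurrent, there is a nonzero $Y\in\fp$ such that
$Yf(u)=0$ for all jets $f$ of $\kappa$ and of $s$.

(iii) If $x$ is recurrent and $\ell_X(x)\neq0$, then $C(x)$ is a multiple of
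$\ell_X(x)^4$.
\end{lem}
\begin{proof}
(i) For $B$ in a countable base of the topology, let $W$ be the set of points
of $B$ whose forward iterates never return to $B$. These sets cover the
non--recurrent points. The sets $\ph^k(W)$ are disjoint, so
$\sum_k\int_WJ_k<\infty$.

(ii) The jets of order at most $l$ form an invariant, equivariant map $\Psi$
to an algebraic representation of $P$. Along a subsequence,
$\ph^k(u)=u_k\cdot q_k$ with $u_k\to u$, and $q_k\to\infty$ by properness.
Hence $q_k\cdot\Psi(u)=\Psi(u_k)\to\Psi(u)$. Since orbits are locally closed,
the stabilizer of $\Psi(u)$ is non--compact. Being algebraic, it has a nonzero
Lie algebra. These Lie algebras decrease with $l$, so their intersection is
nonzero.

(iii) Assume $C(x)\neq0$ and choose $u$ with $s_{2a+b}(u)=0$. The annihilator
of $\ell_X(x)$ in $\fg_0$ is spanned by $e_{b-a}$ and the element $H\in\fa$
with $a(H)=2$, $b(H)=-1$. The eigenvalues of $H$ on the $c_j$ are
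$8,5,2,-1,-4$. So only multiples of $e_{b-a}$ can annihilate both $\ell_X(x)$
and $C(x)$.

Suppose that $Y\in\fp_+$, with lowest component $Y_i\in\fg_i$. For
$\xi\in\fg_{-i}$ and a component $f$ of $C$ or $\ell_X$, we get
$0=Y\xi f(u)=[Y_i,\xi]f(u)$. Thus $[Y_i,\fg_{-i}]\subset\R e_{b-a}$ is Killing
orthogonal to the grading element, which forces $Y_i=0$. Hence the
$\fg_0$--component of $Y$ is a nonzero multiple of $e_{b-a}$, and
$c_1(u)=\dots=c_4(u)=0$.
\end{proof}

\subsection{Dissipative points}\label{2.4}

The next proof moves the base point slightly in order to make the holonomy
diagonal. For conformal structures, this idea appears in \cite{Fr2}.

\begin{lem}\label{linear}
Every neighborhood of a dissipative point $x$ contains the base point of a
frame $u$ in which all invariant continuous functions on $\cG$ of weight
$ma+nb$ with $0\leq m\leq n$ and $n>0$ vanish.
\end{lem}
\begin{proof}
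We first work in the model. Fix $\delta\in(0,1)$. For $q\in P$ let
$\Gamma_q\subset\fg_-\times\fg_-$ be the set of those $w=(\xi,\eta)$ for which
$q(w):=\exp(-\eta)q\exp(\xi)$ lies in $P$. This is the graph of $q$ in the
standard chart of $G/P$, so it is a closed submanifold containing $0$. Let
$W_t$ be the component of $0$ in the intersection of $\Gamma_q$ with the
closed ball of radius $t$. Let $\mu(t)$ be the minimum of $j(w):=\chi(q(w))$
on $W_t$. By Hardt's triviality theorem, $\mu$ is semialgebraic in $(q,t)$. By
the uniform bound for geodesic diameters in semialgebraic families
\cite[Ch.~4]{YC}, each point of $W_t$ is joined to $0$ by a piecewise smooth
curve in $\Gamma_q$ of length at most $Kt$, with $K$ independent of $q$ and
$t$.

All further bounds depend on $\delta$, but not on $q$. The positive monotone
function $\mu$ satisfies a nontrivial polynomial equation
$\sum p_i(t)\mu(t)^i=0$ of bounded degree. Staying away from the complex roots
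of the $p_i$, we find an interval $I\subset(0,\delta)$, of length bounded
below, on which each nonzero $p_i$ varies by a factor of at most two. For each
$t\in I$ two nonzero terms of the equation are comparable. So $\log\mu(I)$ has
bounded measure, and $\mu'/\mu$ is bounded in some $t\in I$. Let $w\in W_t$ be
a point in which the minimum is attained. Curves of length $\epsilon$ in
$\Gamma_q$ which start in $w$ stay in $W_{t+\epsilon}$, so $d\log j$ is
bounded in $w$.

Put $q'=q(w)$, so $\chi(q')\leq\chi(q)$. Let $E$ be the grading element, and
identify $\fp_+$ with $(\fg/\fp)^*$ by the Killing form. In the left
trivialization, $T_w\Gamma_q$ consists of the pairs $(\zeta,\Ad(q')\zeta)$
with $\zeta\in\fg/\fp$. Since $d\log\chi$ is a multiple of the pairing with
$E$, the form $d\log j$ is a constant multiple of the pairing of $\zeta$ with
$\Ad(q'^{-1})E-E\in\fp_+$. Extending this functional to $(\fg/\fp)^2$ without
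increasing its norm, we get bounded $Z_1,Z_2\in\fp_+$ such that
\[
\Ad(q'^{-1})(E+Z_2)=E+Z_1.
\]
Now $E+Z_i=\Ad(\nu_i)E$ for bounded $\nu_i\in P_+$. Thus $\nu_2^{-1}q'\nu_1$
centralizes $E$ and lies in $G_0$. By the singular value decomposition, $q'$
is, up to bounded factors on both sides, of the form $\exp H$ with $H\in\fa$
and $a(H)\geq b(H)$.

Now fix $u_0\in\cG_x$ and write $\ph^k(u_0)=v\cdot q$ with $v$ in a fixed
compact set. Join $0$ to $w$ by a short curve $w(t)=(\xi(t),\eta(t))$ in
$\Gamma_q$. For small $\delta$, the curves $\exp\xi(t)$ and $\exp\eta(t)$ are
the developments of short curves $u(t)$ and $v(t)$ in $\cG$ starting in $u_0$
and $v$. Then $\ph^k(u(t))=v(t)\cdot q(w(t))$, since both sides have the same
initial point and development. Absorbing the bounded factors and passing to a
subsequence, we get
\[
\ph^k(u_k)=v_k\cdot\exp H_k,
\]
where $u_k\to u$ with $\pi(u)$ close to $x$, the $v_k$ are bounded, and
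$(a+b)(H_k)$ and $b(H_k)$ tend to $-\infty$. For $f$ as in the statement,
$f(u_k)=e^{(ma+nb)(H_k)}f(v_k)\to0$.
\end{proof}

On the other hand, the volume cannot be contracted in both directions of time
by the same one--parameter subgroup.

\begin{lem}\label{cross}
Let $u\in\cG$ and let $H\in\fa$ satisfy $(a+b)(H)<0$. Suppose that there are
$\tau_k\in\R$ such that the frames $v_k=\ph^k(u)\cdot\exp(-\tau_kH)$,
$k\in\mathbb Z$, stay in a compact set. Then $\pi(u)$ is not dissipative.
\end{lem}
\begin{proof}
Otherwise $\tau_k\to+\infty$ for $k\to\pm\infty$. Split $\fg_-=V^-\oplus V^+$
according to $r(H)<0$ and $r(H)\geq0$. For small $\epsilon$ consider the discs
$D_k^\pm=\{\pi(\exp(v_k,\xi)):\xi\in V^\pm,\ |\xi|<\epsilon\}$. Take a
subsequence $k\to+\infty$ along which $v_k$ converges. The two limit discs
meet transversally. So there is a fixed index $i$ such that $D_i^-$ meets
$D_k^+$ in a point $x_k$ for all large $k$ in the subsequence. For every $l$
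we have
\[
\ph^{-k}(\exp(v_l,\xi))=\exp(v_{l-k},\Ad(d)\xi)\cdot d,\qquad
d=\exp((\tau_{l-k}-\tau_l)H).
\]
For $l=k$ and $\xi\in V^+$ we have $|\Ad(d)\xi|\leq|\xi|$ and
$\chi(d)\to\infty$, so $J_{-k}(x_k)\to\infty$. For $l=i$ and $\xi\in V^-$ we
have $|\Ad(d)\xi|\leq|\xi|$ and $\chi(d)\to0$, so $J_{-k}(x_k)\to0$. This is a
contradiction.
\end{proof}

\subsection{Extending a triple root}\label{2.5}

Suppose that $C$ is not identically zero and has a root of multiplicity at
least three in each point. Off a proper analytic subset, this root is an
analytic line field $L\subset\cH$. Define a function $\theta$ on an open
subset of $\cG$ by requiring that $L$ is spanned by $e_b+\theta e_a$.

\begin{prop}\label{regular}
Suppose that over each point of a dense subset of $M$ there is a frame in which
\begin{equation}\label{good}
\theta=e_a\theta=e_b\theta=e_{a+b}\theta=0,\qquad e_b^2c_1=e_b^5c_0=0.
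\end{equation}
Then $L$ extends to an analytic line field on all of $M$.
\end{prop}
\begin{proof}
Near a given point, the triple root is defined over the field of meromorphic
germs, since it is the only multiple root. By Gauss' lemma $C=\ell^3\ell'$ for
analytic linear forms, where $\ell$ has coprime coefficients. We pass to a
local complexification. The zero set $\Sigma$ of $\ell$ is empty or of pure
codimension two, and we show that it is empty. Put $\ell_a=\ell(e_a)$,
$\ell_b=\ell(e_b)$ and $\cZ=\{\ell_b=0\}\subset\cG$. Off $\Sigma$, this is a
principal bundle whose structure group $B$ has Lie algebra
$\mathfrak b=\fa+\langle e_{b-a}\rangle+\fp_+$. Hence $\cZ$ is irreducible.

The subspace $\mathfrak b+\langle e_b\rangle$ is the parabolic subalgebra
given by $m\leq0$. Let $\fu$ be its nilradical, given by $m<0$. If $e_b$ is
tangent to $\cZ$ in one frame, it therefore is tangent along the $B$--orbit of
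that frame. So \eqref{good} shows that $e_b$ is everywhere tangent to $\cZ$.

On $\cZ$ we have $c_2=c_3=c_4=0$. Put $(f,d)=(c_1,1)$ if $c_1|_\cZ\neq0$, and
$(f,d)=(c_0,4)$ otherwise. Then $f|_\cZ$ is nonzero and killed by $\fu$ and
$e_{-b}$, and its weight takes the value $-d$ on the coroot of $b$. By the
$\mathfrak{sl}_2$ relations, $e_b^{d+1}f|_\cZ$ is also killed by $\fu$ and
$e_{-b}$. So it transforms by a character of $B$, and \eqref{good} gives
\begin{equation}\label{ode}
e_b^{d+1}f=0\quad\text{on }\cZ.
\end{equation}

Next, along $\cZ$ the form $d\ell_b$ vanishes on
$\mathfrak b+\langle e_b\rangle$, and up to scale it transforms under $B$ by
the coadjoint action. Consider its values on $(e_{a-b},e_a,e_{a+b})$. In a
frame $u$ as in \eqref{good}, they are proportional to $(1,0,0)$. In
$u\cdot\exp(te_{-b})$ they are proportional to $(1,*t,*t^2)$, and $\exp\fu$
does not change them. Since $e_{a-b}\ell_b=*\ell_a$, we get
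\begin{equation}\label{cube}
(e_a\ell_b)^2=*\,\ell_a\,e_{a+b}\ell_b\quad\text{on }\cZ.
\end{equation}

Now $\cZ'=\pi^{-1}(\Sigma)$ is a hypersurface in $\cZ$, if it is nonempty. By
\eqref{cube}, $e_a\ell_b=0$ in all frames over $\Sigma$. Exchanging the two
basis vectors, we get $e_b\ell_a=0$ on $\cZ'$. On $\cZ$, the function $f$ is a
multiple of $\ell_a^3$. Hence it vanishes to order at least six along each
flow line of $e_b$ starting in $\cZ'$, and by \eqref{ode} it vanishes on the
whole line. As $f|_\cZ\neq0$, these lines cannot fill an open subset of $\cZ$.
So $e_b$ is tangent to $\cZ'$, which means that $\cH$ is tangent to $\Sigma$.
Since $\cH$ is bracket generating, $\Sigma$ is empty.
\end{proof}

\subsection{Foliations with a basic form}\label{2.6}

A symmetric $d$--form, $d\geq1$, is \emph{basic} for a foliation of
codimension one if it locally equals $f(x)\,dx^d$ for a transverse coordinate
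$x$.

\begin{lem}\label{closed}
Let $\cF$ be an invariant, cooriented, analytic foliation of codimension one
on $M$, with an invariant analytic basic form $K\neq0$. Then $\cF$ is defined
by an invariant smooth closed one--form $\beta$ without zeros.
\end{lem}
\begin{proof}
The zero set of $K$ is a finite union of compact leaves. Suppose that $K$
vanishes to order $j$ along such a leaf. Integrating $|K|^{1/d}$ shows that
there is a unique positively oriented transverse coordinate $x$, vanishing on
the leaf, with $|K|=|x|^j|dx|^d$. By uniqueness, $x$ is a well defined
invariant function near the leaf. There we put $\beta=\rho(x)dx$, where $\rho$
is smooth and positive, and equals $|x|^{j/d}$ outside of a small interval.
Elsewhere we take the positively oriented root $|K|^{1/d}$.
\end{proof}

\section{The relation between the flow and the Cartan quartic}\label{3}

In this section we prove the following statement.

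\begin{prop}\label{divides}
If $X$ is unbounded, then $C=\ell_X^3\ell'$ for an analytic section $\ell'$ of
$\cH^*\otimes(\La^2\cH^*)^6$.
\end{prop}

We assume the contrary. By Lemma \ref{coprime} and Gauss' lemma, $\ell_X(x)$
is then nonzero and $\ell_X(x)^3$ does not divide $C(x)$ for all $x$ off a
proper analytic subset. By Lemma \ref{rec}, \emph{almost every point is
dissipative}. We will reduce the structure group until this contradicts Lemma
\ref{cross}.

\subsection{Contracted weights}\label{3.1}

In the frames $u$ provided by Lemma \ref{linear} we have $c_2=c_3=c_4=0$. So
$C$ has a triple root on a dense set, and hence everywhere. We may choose
$\pi(u)$ in the open dense set on which $L$ is analytic and has constant
multiplicity $d\in\{3,4\}$. Then $\theta(u)=0$, and near $u$ the function
$c_4$ is $\theta^d$ times a nowhere vanishing function. Lemma \ref{linear}
applies to $e_r^dc_4$ for $r\in\{a,b,a+b\}$, and to $e_b^2c_1$ and $e_b^5c_0$.
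Thus \eqref{good} holds, and $L$ is analytic on all of $M$. Passing to a
finite covering and to a component, we may assume that $\cZ=\{\theta=0\}$ has
the connected structure group $A\ltimes\exp(\R e_{b-a}\oplus\fp_+)$.

By a \emph{reduction} we mean an invariant analytic principal subbundle
$\cR\subset\cZ$ with structure group $A\ltimes N$, where $N$ is connected and
unipotent. For $u\in\cR$ write
\[
\ph^k(u)=v_k\cdot\exp(H_k)\nu_k,\qquad H_k\in\fa,\ \nu_k\in N,
\]
with $v_k$ in a fixed compact subset of $\cR$. Up to bounded errors,
$a_k:=a(H_k)$ and $b_k:=b(H_k)$ depend only on $x=\pi(u)$. All statements on
these sequences are meant for almost every $x$. If $f$ is an invariant
function of weight $\mu$ on $\cR$ which is constant on $N$--orbits, then
$f(u)=e^{\mu(H_k)}f(v_k)$. Hence
\begin{equation}\label{lower}
\mu(H_k)\text{ is bounded below if such an $f$ is analytic and nonzero.}
\end{equation}

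On $\cZ$, this applies to $h:=s_{2a+b}$, which is nonzero since
$L\neq\ker\ell_X$. It also applies to $c_1$ or, if $c_1=0$, to $c_0$. So
$2a_k+b_k$ is bounded above, and $3a_k+b_k$ or $a_k$ is bounded below. In both
cases $a_k$ is bounded below. By dissipativity $a_k+b_k\to-\infty$, and hence
$b_k\to-\infty$. Let us call $\mu$ \emph{contracted} if $\mu(H_k)\to-\infty$.
We conclude that
\begin{equation}\label{small}
ma+nb\text{ is contracted if $n>0$ and $m<2n$.}
\end{equation}

\begin{lem}\label{orbit}
Let $A\ltimes N$ act algebraically by affine maps on a vector space $V$, with
$A$ acting linearly. Let $F:\cR\to V$ be analytic, equivariant and invariant,
and suppose that all its components have contracted weights. Then $F^{-1}(0)$
is a reduction, whose structure group is the stabilizer of $0$. In particular,
$F=0$ if $N$ fixes $0$.
\end{lem}
\begin{proof}
For almost every $u$ we have $\nu_k\cdot F(u)=F(v_k\cdot\exp H_k)\to0$. Orbits
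of unipotent groups in affine spaces are closed, see \cite{Rosenlicht}. So
$F(u)\in N\cdot0$, and by continuity this holds for all $u$.
\end{proof}

\subsection{Reducing the structure group}\label{3.2}

\begin{lem}\label{reduction}
There is a reduction $\cR$ with $N=\exp(\R e_{b-a}\oplus\R e_{-a})$, to which
$e_b$, $e_{a+b}$ and $e_{a+2b}$ are tangent, and on which
$\om^{a-b}=\om^{-b}=\om^{-a-b}=\om^{-a-2b}=0$.
\end{lem}
\begin{proof}
For a reduction with Lie algebra $\fr$, let $T(u)\subset\fg$ be the image of
the tangent space in $u$ under $\om$. Then $T$ is an equivariant map to the
affine space of subspaces which are transverse to $\fp$ and meet $\fp$ in
$\fr$. We use $\fg_-\oplus\fr$ as the origin. The components of $T$ have the
weights $r-r'$, where $r$ is a root of $\fg_-$ and $r'$ a root of $\fp/\fr$.
By \eqref{small}, they are contracted for $r'\in\{a-b,-b,-a-2b\}$.

For $\cZ$, the only root of $\fp/\fr$ is $a-b$. Lemma \ref{orbit} gives a
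reduction $\cR_1$, whose Lie algebra $\fr_1$ is the stabilizer of
$\fg_-\oplus\fr$ in $\fr$. It is obtained by removing the roots $-b$ and
$-a-2b$. Applying the lemma to $\cR_1$ removes $-a-b$. We get a reduction
$\cR_2$ with
\[
\fr_2=\fa\oplus\langle e_{b-a},e_{-a},e_{-2a-b}\rangle,
\]
on which $\om^{a-b}=\om^{-b}=\om^{-a-2b}=0$ and
$\om^{-a-b}=\sum_r\Gamma_r\om^r$, with $r$ running through the roots of
$\fg_-$.

The $\Gamma_r$ with $r\neq a$ have contracted weights. They describe the
subspace $T\cap\{\om^a=0\}$, and their origin
$\fr_2\oplus\langle e_b,e_{a+b},e_{2a+b},e_{a+2b}\rangle$ is a subalgebra, so
it is fixed by the structure group. Hence they vanish. The function $\Gamma_a$
is then killed by $e_{b-a}$ and $e_{-a}$, and $e_{-2a-b}\Gamma_a=*$. So
$\cR=\{\Gamma_a=0\}$ has the required structure group, and the four forms
vanish on it.

Finally, on $\cR$ the coefficients of $\om^{-2a-b}$ along $e_b$, $e_{a+b}$ and
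$e_{a+2b}$ have contracted weights. Their origin again is a subalgebra, so
they vanish too. This is the claimed tangency.
\end{proof}

The weights in \eqref{small} are stable under adding $b-a$ and $-a$. By Lemma
\ref{orbit}, all jets of $C$ of these weights vanish on $\cR$. By torsion
freeness, on $\cR$ we have
\begin{equation}\label{doma}
d\om^a=-a(\om^0)\wedge\om^a.
\end{equation}
Thus $\om^a$ defines an invariant, cooriented, analytic foliation $\cF$ of
$M$. If $\psi$ has weight $da$ and is constant on $N$--orbits, then
$\psi(\om^a)^d$ descends to $M$. Note also that $a_k$ is bounded whenever
$\cF$ is defined by an invariant one--form without zeros.

\subsection{Proof of Proposition \ref{divides}}\label{3.3}

\emph{Case 1: Some jet of $C$ with $n>0$ is nonzero on $\cR$.} Each of $e_b$,
$e_{a+b}$, $e_{a+2b}$, $e_{b-a}$ and $e_{-a}$ lowers $m-2n$ and does not lower
$n$. Applying them repeatedly, we reach a jet $f$ which is nonzero on $\cR$
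and killed there by all five. Its weight satisfies $m\geq2n>0$. By
\eqref{lower}, $ma_k+nb_k$ is bounded below. As $a_k+b_k\to-\infty$, we get
$a_k\to\infty$. The function $s_a$ has weight $-a$ and is constant on
$N$--orbits, so $s_a=0$ on $\cR$. Thus $X$ is tangent to $\cF$. Since $X$ is
tangent to $\cR$, also $s_{a-b}=0$. By \eqref{ds}, the five vector fields kill
$h$.

So they also kill the invariant function $\psi=fh^n$, which has weight
$(m-2n)a$. Where $h\neq0$, the leaves of $\cF$ are spanned by $X$, $e_b$,
$e_{a+b}$ and $e_{a+2b}$. If $m>2n$, then \eqref{doma} shows that
$\psi(\om^a)^{m-2n}$ is basic. By Lemma \ref{closed}, $a_k$ is bounded, which
is a contradiction.

If $m=2n$, then $\psi$ is a nonzero invariant function on $M$. Hence
$|h(v_k)|$ is bounded below and $2a_k+b_k$ is bounded for $k\in\mathbb Z$. The
group $N$ acts on $(s_{a+b},s_{a+2b})$ by translations, simply transitively
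where $h\neq0$. Changing $u$ and the $v_k$ by bounded elements of $N$, we may
assume that both functions vanish in these frames. Then $\nu_k=1$, and $H_k$
stays at bounded distance from the line $\ker(2a+b)$. This contradicts Lemma
\ref{cross}.

\medskip
\emph{Case 2: All jets of $C$ with $n>0$ vanish on $\cR$.} Then $c_0$ is the
only nonzero component of $C$ on $\cR$. Differentiating $e_{2a+b}c_0=0$ along
$\cR$ gives $c_0\,\om^{-2a-b}=0$. So $\om(T\cR)$ is the subalgebra
$\mathfrak q^0\oplus\mathfrak q^1\oplus\mathfrak q^2$, where $\mathfrak q^i$
is the sum of the weight spaces with $n=i$. The form $c_0(\om^a)^4$ is basic,
so Lemma \ref{closed} gives an invariant closed form $\beta=\psi\om^a$ with
$\psi>0$. Thus $a_k$ is bounded and all weights with $n>0$ are contracted. By
Lemma \ref{orbit},
\begin{equation}\label{kappa}
\text{all components of $\kappa$ with $n>0$ vanish on $\cR$.}
\end{equation}

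The function $\psi$ has weight $a$ and is killed by $e_{-a}$ and
$\mathfrak q^1$. So the equations $\psi=1$ and $e_a\psi=0$ define an invariant
smooth principal subbundle $\cR'\subset\cR$. Its structure group is generated
by $e_{b-a}$ and the element $H\in\fa$ with $a(H)=0$, $b(H)=-1$. For
$u\in\cR'$ write $\ph^k(u)=v_k\cdot\exp(\tau_kH)\exp(\sigma_ke_{b-a})$ with
bounded $v_k\in\cR'$. Decomposing $s=s^0+s^1+s^2$ according to the
$\mathfrak q^i$, we get $s^0(v_k)=s^0(u)$ and
\begin{equation}\label{s1}
s^1(v_k)=e^{-\tau_k}\big(s^1(u)+\sigma_k[e_{b-a},s^0(u)]\big).
\end{equation}

Suppose that $[e_{b-a},s^0(u)]\neq0$ over some dissipative point, and choose a
linear form on $\mathfrak q^1$ which is nonzero on this element. After bounded
changes of $u$ and the $v_k$ by $\exp(\R e_{b-a})$, it vanishes on $s^1(u)$
and on all $s^1(v_k)$. Then $\sigma_k=0$, contrary to Lemma \ref{cross}.

Hence $[e_{b-a},s^0]=0$, which means that $s_a=0$ and $(b-a)(s_0)=0$, on
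$\cR'$ and thus on $\cR$. Now $\mathcal L_X\om^a=0$ and \eqref{doma} give
$a(s_0)=0$, so $s_0=0$. By \eqref{kappa}, the $\fa$--component of \eqref{ds}
for $\xi=e_a$ reads $s_{-a}=0$. Thus $s^0=0$. Again by \eqref{kappa}, the
$\mathfrak q^1$--component of \eqref{ds} now is a homogeneous linear equation
for $s^1$ along each curve in $\cR$. Since $h$ is a component of $s^1$ and
$\cR$ is connected, $s^1$ has no zeros. But over a dissipative point
\eqref{s1} shows that $s^1(v_k)\to0$. This contradiction completes the proof.
\qed

\section{The generalized contact form associated to a flow}\label{4}

We now assume that $\cH$ is not flat and that $X$ is unbounded. We first
construct an invariant generalized contact form on a dense subset of $M$. Then
we show that $X$ is a null gradient for the associated metric, and derive a
contradiction. Passing to a double covering, we assume that $\cH$ is oriented.

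\subsection{The form and its Weyl structure}\label{4.1}

A generalized contact form $\al$ is a nowhere vanishing section of
$(T^{-2}M/\cH)^*\cong\La^2\cH^*$. It corresponds to a function $\underline\al$
of weight $a+b$ on $\cG$. We need the following facts from
\cite[\S\S2.4--2.6, 3.4--3.6]{CSa}.
\begin{itemize}
\item The frames in which $\fg_-$ kills $\underline\al$ form a principal
$G_0$--subbundle of $\cG$, the Weyl structure of $\al$.
\item In such frames with $\underline\al=1$, the generalized Reeb field $R$
corresponds to $*e_{a+b}$, and Nurowski's metric is
\begin{equation}\label{metric}
g_\al=*\,\om^a\om^{a+2b}+*\,\om^b\om^{2a+b}+*\,(\om^{a+b})^2.
\end{equation}
We have $g_\al=\al^2\mathbf g$ for a section $\mathbf g$ of
$S^2T^*M\otimes(\La^2\cH)^2$ which is independent of $\al$.
\item The torsion of the Weyl connection $\nabla$ has no component of
homogeneity one. For sections of $\cH$ this gives
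\begin{equation}\label{torsion}
[\eta,\eta']=\nabla_\eta\eta'-\nabla_{\eta'}\eta+\al([\eta,\eta'])R,
\end{equation}
and it shows that the divergence of $\eta$ with respect to the volume form
$\al^5$ is the trace of $\nabla\eta|_\cH$.
\item The Rho tensor is symmetric on $\cH\times\cH$.
\end{itemize}

Write $C=\ell_X^3\ell'$ as in Proposition \ref{divides}. Then
$\ell_X\wedge\ell'$ is an invariant analytic section of
$(\La^2\cH^*)^5\cong\La^5T^*M$. If it vanishes identically, then Lemma
\ref{coprime} gives
\begin{equation}\label{quartic}
C=c\,\ell_X^4
\end{equation}
for a nonzero invariant analytic section $c$ of $(\La^2\cH^*)^8$. So either
$|\ell_X\wedge\ell'|$ or $|c|^{5/8}$ is a finite invariant measure with almost
everywhere positive density. By Poincar\'e's theorem, almost every point is
recurrent. By Lemma \ref{rec}(iii), \eqref{quartic} therefore holds in any
case.

On the open dense set $M^\circ$ on which $c$ and $\ell_X$ are nonzero,
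$\al=|c|^{1/8}$ is an invariant generalized contact form. Let $\cP$ be the set
of frames of its Weyl structure in which
\begin{equation}\label{P}
\underline\al=1,\qquad s_{2a+b}=0,\qquad s_{a+2b}=1.
\end{equation}
This is an invariant principal bundle over $M^\circ$ with structure group
$\exp(\R e_{b-a})$. It has the coframe consisting of $\om^{b-a}$ and the
$\om^r$ for the roots $r$ of $\fg_-$. We denote the dual frame by $V_0$ and
$V_r$.

Let $\cI$ be the sheaf of functions on $\cP$ which locally are smooth
functions of finitely many jets of $\kappa$ and $s$. The equations of $\cP$
are expressed in terms of such jets, and they have independent differentials
along the fibers of $\cG$. Hence $\cI$ contains the components of $\om(V_r)$
and the structure functions of the frame, and it is stable under the $V_r$.
For the same reason, the element $Y$ of Lemma \ref{rec}(ii) is tangent to
$\cP$, so it is a multiple of $e_{b-a}$. Since recurrent points are dense,
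\begin{equation}\label{kills}
V_0f=0\quad\text{for all }f\in\cI.
\end{equation}
By the structure equation, this gives $\om([V_0,V_r])=[e_{b-a},\om(V_r)]$. In
particular, $[V_0,V_a]\equiv*V_b$ and $[V_0,V_{2a+b}]\equiv*V_{a+2b}$ modulo
$V_0$. Thus $V_0$ and $V_a$ bracket generate $T\cP$.

\subsection{The flow is generated by a null gradient}\label{4.2}

\begin{lem}\label{gradient}
The field $X$ is null, the one--form $g_\al(X,\cdot)$ on $M^\circ$ is closed,
and $\om^{a-b}=0$ on $\cP$.
\end{lem}
\begin{proof}
By \eqref{kills} we have $[e_{b-a},s]=0$ on $\cP$, so
\[
s_a=s_{a-b}=s_{-b}=0,\qquad (a-b)(s_0)=0.
\]
From $\underline\al=1$ we get $(a+b)(\om^0)=0$ on $\cP$, and hence $s_0=0$.
Put $\lambda=s_{a+b}$, which is a function on $M^\circ$. By \eqref{metric},
the analytic function $c\,\mathbf g(X,X)^4$ on $M$ equals $*\lambda^8$ on
$M^\circ$, up to sign. Via $\al$, the class of $X$ modulo $T^{-2}M$ defines a
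section $\xi$ of $\cH$, which corresponds to $*e_b$ in the frames of $\cP$.
Equation \eqref{twistor} says that
\begin{equation}\label{nablaxi}
\nabla_\eta\xi=*\lambda\eta\quad\text{for all }\eta\in\cH.
\end{equation}

We first show that $\lambda=0$, distinguishing two cases.

(a) Suppose that some $f\in\cI$ has $df\neq0$ on an open set. By
\eqref{kills}, each iterated bracket of frame fields which involves $V_0$
kills $\cI$. As $V_0$ and $V_a$ are bracket generating, we get $V_af\neq0$ and
$d(V_af)\wedge df=0$. So $\gamma=df/V_af$ is closed. It kills $V_0$, $V_b$,
$V_{a+2b}$ and $X$. Locally it descends to $M$, and its restriction to $\cH$
is $\om^a|_\cH=*\al(\xi\wedge\cdot\,)$. Evaluating $d\gamma=0$ on
$\cH\times\cH$ by means of \eqref{torsion} and \eqref{nablaxi}, we get
$\gamma(R)=*\lambda$. Hence $0=\gamma(X)=*\lambda^2$. By analyticity,
$\lambda=0$ everywhere.

(b) Otherwise all elements of $\cI$ are locally constant, so
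$c\,\mathbf g(X,X)^4$ is constant. If this constant is nonzero, then $c$ has
no zeros, and $\al$ and $\xi$ are defined on all of $M$. By \eqref{nablaxi},
$\xi$ then has nonzero constant divergence, which is impossible on a closed
manifold.

So $\lambda=0$ and $X$ is null. Differentiating $s_{2a+b}=0$ and $s_{a+b}=0$
along $\cP$ by \eqref{ds}, we get
\[
\om^{a-b}=0,\qquad \om^{-b}=*s_b\om^a+*s_{-a}\om^{2a+b}.
\]
Up to a constant, $\om^{-b}(V_a)$ is the value of the Rho tensor on
$(e_a,e_b)$. On $\cH$ this tensor is symmetric, and by \eqref{kills} it is
annihilated by $e_{b-a}$. So this value vanishes, and $s_b=0$. Hence
$g_\al(X,\cdot)=*\om^a$. Differentiating $s_{a+2b}=1$ shows that
$(a+2b)(\om^0)$, and thus $\om^0$, is a multiple of $\om^{2a+b}$. Each term of
\[
d\om^a=-a(\om^0)\wedge\om^a+*\om^b\wedge\om^{a-b}
+*\om^{a+b}\wedge\om^{-b}+*\om^{2a+b}\wedge\om^{-a-b}
\]
therefore vanishes on $T^{-2}M\times T^{-2}M$.

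Consequently, any local closed one--form $\gamma$ which agrees with $\om^a$ on
$\cH$ equals $\om^a$. Indeed, the difference vanishes on $\cH$, hence on
$[\cH,\cH]$, and hence on $[\cH,T^{-2}M]$. By analyticity, it suffices to find
such a form on some open set, which we have already done in case (a).

In case (b), the frame fields locally span a six--dimensional Lie algebra
$\mathfrak z$ generated by $V_0$ and $V_a$. Since $\om^{a-b}=0$, we have
$\ad(V_0)^2=0$. By the Jacobson--Morozov theorem, $V_0$ lies in the radical of
$\mathfrak z$, and being ad--nilpotent it lies in the nilradical. The ideal
generated by $V_0$ is thus nilpotent and of codimension at most one. It is not
all of $\mathfrak z$, since a nilpotent Lie algebra with one--dimensional
abelianization is one--dimensional. Its annihilator is the required closed
form.
\end{proof}

\begin{lem}\label{global}
The section $\ell_X$ has no zeros. There is an invariant smooth generalized
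contact form $\hat\al$ on all of $M$ for which $\beta=g_{\hat\al}(X,\cdot)$ is
closed.
\end{lem}
\begin{proof}
We check \eqref{good} in the frames of $\cP$. Both $\theta$ and $\om^{a-b}$
vanish on $\cP$, so $\fg_-$ kills $\theta$ there. By \eqref{quartic}, $c_1$ is
a multiple of $s_{2a+b}$, so $e_b^2c_1=0$ on $\cP$ by \eqref{twistor}. The jet
$e_b^5c_0$ has weight $4a+5b$. In a finite dimensional $\fg_0$--module,
$e_{b-a}$ maps onto each weight space with $n>m$. So this jet vanishes on
$\cP$ by \eqref{kills}.

By Proposition \ref{regular}, $\ker\ell_X$ extends to an analytic line field
on $M$. By Lemma \ref{coprime}, $\ell_X$ then has no zeros. By Lemma
\ref{gradient}, $X^\perp$ is a cooriented analytic foliation of $M$, for which
$c\,\mathbf g(X,\cdot)^4$ is basic. Take $\beta$ from Lemma \ref{closed} and
define $\hat\al$ by $\beta=\hat\al^2\mathbf g(X,\cdot)$.
\end{proof}

\subsection{The main result}\label{4.3}

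At this point, $X$ is a parallel null vector field for $g_{\hat\al}$. For
compact locally homogeneous Lorentzian plane waves, equicontinuity of such a
flow was deduced from the structure of the fundamental group in \cite{HKMZ}.
In our situation there is a direct topological argument.

\begin{thm}\label{main}
Let $\cH$ be a real analytic generic rank two distribution on a closed
connected five--manifold $M$. If $\cH$ is not flat, then the identity
component of $\Aut(M,\cH)$ is compact.
\end{thm}
\begin{proof}
Otherwise there is an unbounded $X$, and on a finite covering we can apply
Lemma \ref{global}. Define $\hat\cP\subset\cG$ by \eqref{P}, using $\hat\al$
and its Weyl structure. This is a principal $\R$--bundle over all of $M$. The
flow of $X$ acts freely and properly on $\hat\cP$, which makes $\hat\cP$ into
a principal $\R$--bundle over a second five--manifold $W$. Thus $W$ is
homotopy equivalent to $M$. It is connected and $H_5(W,\mathbb Z_2)\neq0$, so
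$W$ is closed.

The form $\zeta=\om^{a+2b}$ on $\hat\cP$ is invariant and satisfies
$\zeta(X)=1$. By torsion freeness,
\[
d\zeta\equiv*\om^b\wedge\om^{a+b}+*\om^{2a+b}\wedge\om^{b-a}\pmod\zeta.
\]
By \eqref{metric}, the coefficient of $\om^a$ in $\beta$ is nonzero. So
$\beta\wedge\zeta\wedge d\zeta\wedge d\zeta$ is a volume form on $\hat\cP$.
The closed forms $\beta$ and $d\zeta$ vanish upon insertion of $X$. Hence they
descend to $W$, where $\beta\wedge d\zeta\wedge d\zeta$ is a volume form. But
$\hat\cP\to W$ has a section, so $d\zeta$ is exact on $W$. Then this volume
form is exact, which contradicts Stokes' theorem.
\end{proof}

\subsection{Consequences and examples}\label{4.4}

\begin{cor}
Let $M$ and $\cH$ be as in Theorem \ref{main}.

(i) If $\cH$ is not flat, then the identity component of $\Aut(M,\cH)$ acts by
isometries of a metric in Nurowski's conformal class. If $M$ is orientable, it
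preserves a generalized contact form.

(ii) If $\pi_1(M)$ is finite and the full group $\Aut(M,\cH)$ is non--compact,
then $\cH$ is flat, and the universal covering of $M$ is isomorphic to the
homogeneous model $S^2\times S^3$.
\end{cor}
\begin{proof}
(i) Average a positive section of $(\La^2\cH^*)^2$ over the compact group.

(ii) The universal covering is closed, and its automorphism group is
non--compact as well. The automorphism group of a rigid analytic structure of
algebraic type on a closed simply connected manifold has finitely many
components, see \cite[3.5.C]{Gromov}. This applies to $\cH$ together with its
conformal class, so $\cH$ is flat by Theorem \ref{main}. The developing map is
then a local diffeomorphism between closed simply connected manifolds, and
hence a diffeomorphism.
\end{proof}

\begin{rem}
The conclusion of Theorem \ref{main} cannot be made global. The quotient of
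$\exp(\fg_-)\setminus\{1\}$ by a dilation is a flat structure on
$S^1\times S^4$, on which $SL(2,\R)\subset G_0$ acts.
\end{rem}

\begin{rem}
Neither closedness nor the passage to the identity component can be dropped.
Consider $\R^5$ with the distribution spanned by $\partial_q$ and
$\partial_x+p\partial_y+q\partial_p+(q^2-p^2)\partial_z$. This is one of
Cartan's non--flat homogeneous models, see \cite{DK}. Each solution of
$f''''+f''=0$ gives an automorphism, which maps $(x,y,p,q,z)$ to
\[
\Big(x,\ y+f,\ p+f',\ q+f'',\
z+2f''p-2(f'''+f')y+\int_0^x(f''^2-f'^2)\Big).
\]
The automorphisms for $f=2\pi$, $f=\sqrt\pi\cos x$ and $f=\sqrt\pi\sin x$,
together with the translation of $x$ by $2\pi$, generate a group $\Gamma$. The
quotient $\Gamma\backslash\R^5$ is the product of $T^2$ with a Heisenberg
nilmanifold. The automorphism for $f=x$ normalizes $\Gamma$ and acts with
infinite order on its abelianization. So this closed non--flat example has an
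automorphism group with infinitely many components.
\end{rem}

\begin{rem}
Lemmas \ref{rec} and \ref{linear} and the first part of Lemma \ref{coprime} do
not use analyticity. For a smooth distribution on a closed connected manifold,
they show that the identity component of the automorphism group is compact as
soon as, in a single point, $C$ is nonzero and has no root of multiplicity at
least three. We have not proved Theorem \ref{main} for all smooth
distributions. Nor do we decide whether the full automorphism group of a
non--flat distribution preserves a scale if $\pi_1(M)$ is infinite.
\end{rem}

\end{document}
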